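# Positive matter on Eulerian maps and the unitary series: application to spin models and multicritical hard particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible critical exponents of Eulerian planar maps carrying particles with a $p$-exclusion rule, for nonnegative weights on faces of bounded valence. This class contains the Ising model and solid-on-solid models with finitely many states. We prove that the string susceptibility exponent is always $\gamma=-1/m$ for an integer $2\le m\le p+2$, and that it is produced by a cusp of type $(m,m+1)$ on the spectral curve. We then prove that, for every $p$, the value $m=p+2$ is reached at positive fugacities on Eulerian triangulations, and more generally on Eulerian $d$-angulations. The exponents of these models are therefore exactly those predicted for the unitary minimal models coupled to gravity.

## 1. Introduction

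Planar maps carrying a statistical model are the discrete counterpart of two-dimensional quantum gravity coupled to matter [1]. The most basic characteristic of such a model is its string susceptibility exponent $\gamma$, defined by the growth $t_c^{-n}n^{\gamma-3}$ of the weighted number of unrooted maps of size $n$. Physics predicts that few values occur. Unitary conformal theories with central charge below $1$ have $c=1-6/(m(m+1))$ for an integer $m\ge2$ [2], and the KPZ formula [3] turns this into $\gamma=-1/m$. Matrix integrals produce these exponents, together with those of all non-unitary minimal models, by tuning weights of both signs [4]. This leaves open which critical points are reached by an actual random map, that is, with nonnegative weights.

The answer was known for particular models. The Ising model on triangulations and quadrangulations gives $m=2$ and $m=3$ [5,6]. Bouttier, Di Francesco and Guitter [7] introduced particles on bicolored maps with at most $p$ particles on any two neighboring sites. They solved the cases $p=1$ and $p=2$, found Ising and tricritical Ising points, and predicted that larger $p$ would give the higher multicritical points. They later obtained closed equations for every $p$, from blossom trees [8] and from mobiles with blocked edges [9]. These equations contain minus signs and their size grows exponentially with $p$, so their singularities cannot be read off. The general theory of positive algebraic systems does not apply either, since it only allows dyadic exponents [10]. The exponents $-1/m$ also appear in loop models and in Kostov's ADE height models, where $2\cos(\pi/m)$ enters as a loop weight or as an eigenvalue of an adjacency matrix [11,12].

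Here we settle the question for the particle models of [9]. We show that $\gamma=-1/m$ with $2\le m\le p+2$ at *every* point of their phase diagram, and that $m=p+2$ is attained for every $p$. To our knowledge, the classification has not been proved before, nor has the existence statement for $p\ge3$. Our method is to view the occupation numbers as heights and to cut the map between two consecutive heights. Each cut gives a gasket, in the sense of [12,13], which is an Eulerian map without matter and with nonnegative weights. The signed equations of [9] thus hide $2p+1$ positive systems, and together these control the whole spectral curve.

Section 2 sets up the model. We state the results in section 2.1, describe the gaskets in section 2.2, relate them to the equations of [9] in section 2.3, and discuss convergence in section 2.4. Section 3 contains the classification: we cover the curve by annuli (section 3.1), locate its cusps (section 3.2), find their shape (section 3.3) and deduce the exponent (section 3.4), with a rescaling computation left to appendix A. Section 4 treats spin models and constructs the multicritical points of hard particles, using estimates proved in appendix B. Section 5 lists some remaining questions.

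## 2. Eulerian maps with heights

### 2.1. The model and the results

An Eulerian map is a planar map with black and white faces, the two sides of each edge having different colors. Fix $p\ge0$ and $N=2p+2$. A *configuration* is an Eulerian map with a height in $\{1,\dots,N\}$ on each face, odd on white faces and even on black ones, such that the white face is the lower one across every edge. If we put $i$ particles on white faces of height $2i+1$ and $j$ particles on black faces of height $N-2j$, this is the $p$-exclusion rule $i+j\le p$.

We give a weight $t$ to each vertex and a weight $g_{k,\ell}\ge0$ to each $\ell$-valent face of height $k$, and we set $U_k(x)=\sum_\ell g_{k,\ell}x^{\ell-1}$. We assume throughout that:

- each $U_k$ is a nonzero polynomial (unused heights can be removed by merging or deleting their neighbors);
- there are no univalent faces, and two bivalent faces cannot be adjacent.

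In particular $d_\circ=\deg U_1$ and $d_\bullet=\deg U_N$ satisfy $d_\circ d_\bullet\ge2$. By Euler's relation, a configuration with $n$ vertices has at most $6(n-2)$ edges. Let $\Phi(t)=\sum\Phi_nt^n$ count configurations, each divided by its number of automorphisms, and let $\delta=\gcd\{n-2:\Phi_n>0\}$.

**Theorem 1.** *There are $t_c>0$, $C>0$ and an integer $m$ with $2\le m\le p+2$ such that*

$$\boxed{\ \Phi_n\sim C\,t_c^{-n}\,n^{-3-1/m}\ }\qquad n\to\infty,\quad n\equiv2\ (\mathrm{mod}\ \delta).$$

**Theorem 2.** *Let $d\ge3$ and $p\ge1$. There are positive fugacities $z_0=1,z_1,\dots,z_p$ for which $m=p+2$, in the model where all faces are $d$-valent and a face of either color with $i$ particles has weight $z_i$.*

### 2.2. Cuts and gaskets

A *disk* of height $k$ and perimeter $\ell$ is a rooted configuration whose root face has height $k$, arbitrary valence $\ell$ and weight $1$. Let $W^{(k)}_\ell$ count these disks, with $W^{(k)}_0=t$, and put $D_k(x)=\sum_{\ell\ge0}W^{(k)}_\ell x^{-\ell-1}$.

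We first recall the solution for Eulerian maps without heights. Give weights $a_\ell$ and $b_\ell$ to white and black faces, put $A(x)=\sum a_\ell x^{\ell-1}$ and $B(y)=\sum b_\ell y^{\ell-1}$, and let $W^\circ_\ell$, $W^\bullet_\ell$ count disks. Define

$$X=X_0+\rho\Big(\frac1v+\sum_{\ell\ge1}X_\ell v^\ell\Big),\qquad Y=Y_0+\rho\Big(v+\sum_{\ell\ge1}Y_\ell v^{-\ell}\Big)$$

by the mobile equations [14], written in a symmetric normalization:

$$X=\frac\rho v+[B(Y)]_{\ge0},\qquad Y=\rho v+[A(X)]_{\le0},\qquad \rho^2=\frac{t}{1-\rho^{-1}[v^1]A(X)}. \tag{2.1}$$

Here $[\,\cdot\,]_{\ge0}$ and $[\,\cdot\,]_{\le0}$ select powers of $v$. The quantities $\rho,X_\ell,Y_\ell$ are series in $\sqrt t$ and the face weights, with nonnegative coefficients. It is known [15,16] that

$$Y=A(X)+\sum_\ell W^\circ_\ell X^{-\ell-1},\qquad X=B(Y)+\sum_\ell W^\bullet_\ell Y^{-\ell-1}, \tag{2.2}$$

$$\partial_tW_\ell^\circ=[v^0]X^\ell,\qquad \partial_tW^\bullet_\ell=[v^0]Y^\ell,\qquad v\,(\partial_tX\,\partial_vY-\partial_vX\,\partial_tY)=1. \tag{2.3}$$

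These are identities of formal series in the face weights, with Laurent polynomials as coefficients.

Now fix $1\le k\le N-1$, which we call a *cut*. Write $k^\circ$ and $k^\bullet$ for the odd and even elements of $\{k,k+1\}$. A face is *low* if its height is at most $k$, and *high* otherwise. In a disk of height $k^\circ$ or $k^\bullet$, we count the root face as low if it is white and as high if it is black. A *wall* is an edge between a low and a high face. By the height rule, its low side is white and its high side is black. All edges of the root face are walls.

The *gasket* is the connected component of walls containing the root. It is an Eulerian map. Each of its inner white faces is filled, independently of the others, by a configuration with a simple boundary in which all faces touching the boundary are low, and all faces along boundary edges are white. Let $a^{(k)}_\ell$ count such fillings of perimeter $\ell$, with weight $t$ for inner vertices only. Define $b^{(k)}_\ell$ likewise with "high" and "black", and let $A_k,B_k$ be the associated series.

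Then $W^{(k^\circ)}_\ell$ and $W^{(k^\bullet)}_\ell$ are the disk series of Eulerian maps without heights, with these effective face weights. By (2.2), the two series

$$F_k=A_k+D_{k^\circ},\qquad G_k=B_k+D_{k^\bullet}$$

are inverse to each other under composition. Both have nonnegative coefficients. Since a filling is a particular disk, we also have

$$t^\ell a^{(k)}_\ell\le W^{(k^\bullet)}_\ell,\qquad t^\ell b^{(k)}_\ell\le W^{(k^\circ)}_\ell. \tag{2.4}$$

Let us compare consecutive cuts. Let $k$ be odd, and suppose that a face of height $k$ touches the boundary of a white filling for the cut $k$. Its neighbors are high, so they cannot touch the boundary. Both of its edges at the contact corner are therefore boundary edges, and by propagation it is the whole filling. All other fillings are those of the cut $k-1$. Arguing in the same way for even $k$, we get

$$F_k=F_{k-1}+U_k\quad(k\text{ odd}),\qquad G_{k-1}=G_k+U_k\quad(k\text{ even}), \tag{2.5}$$

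where $F_0=D_1$ and $G_N=D_N$. In particular $A_k\ge U_1$ and $B_k\ge U_N$ coefficientwise for every cut.

### 2.3. Generating series

Put $f_k=F_k$ for odd $k$ and $f_k=G_k$ for even $k$. Each $f_k$ has the form $t/x+O(g)$. We look for $q_1=R/z+(\text{powers}\ge0)$ and $q_N=z+(\text{powers}\le0)$ such that $q_N=f_{N-1}\circ\dots\circ f_1(q_1)$.

At order zero in $g$ we take $q_1=t/z$ and $q_N=z$. At each higher order, the corrections must make $\delta q_N+z^2\delta q_1/t$ equal to a known Laurent polynomial, and this determines them uniquely. Setting $q_{k+1}=f_k(q_k)$ and $q_0=D_1(q_1)$, we obtain from (2.5)

$$\boxed{\begin{gathered}q_{k+1}-q_{k-1}=(-1)^{k+1}U_k(q_k),\qquad 1\le k\le N,\\ q_0=tz/R+O(z^2),\quad q_1=R/z+O(1)\qquad(z\to0),\\ q_N=z+O(1),\quad q_{N+1}=t/z+O(z^{-2})\qquad(z\to\infty).\end{gathered}} \tag{2.6}$$

Running the recursion from both ends shows that the $q_k$ are Laurent polynomials of bounded degrees. This is the rational parametrization familiar from chains of matrices [17].

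Separating positive and negative powers in (2.6) gives the closed system of [9, section 4.2], with $q_{2i+1}=Q_\circ^{(i)}$ and $q_{N-2j}=Q_\bullet^{(j)}$. There $R=t/(1-L)$, where $L$ counts signed mobiles hanging from a univalent labeled vertex. Hence $\sum_j L^j/j$ counts signed mobiles with a distinguished labeled vertex. By the bijection and the cancellation of [9, sections 2 and 4.1], this is the count of configurations with two distinct marked vertices:

$$\Phi''(t)=\log(R/t). \tag{2.7}$$

For $0\le k\le N$, let $\Gamma_k=(x_k,y_k)=(q_{k^\circ},q_{k^\bullet})$, so that $y_k=F_k(x_k)$ and $x_k=G_k(y_k)$ for each cut. Consecutive $\Gamma_k$ differ by a polynomial shear of $\mathbb C^2$. They are therefore copies of a single *spectral curve*. A *cusp* is a point $z\in\mathbb C^*$ where $x_k'=y_k'=0$, a condition that does not depend on $k$.

Any first order deformation of (2.6) at fixed $g$ satisfies

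$$z\,(\delta x_k\,y_k'-x_k'\,\delta y_k)=\delta t. \tag{2.8}$$

Indeed, the left side is independent of $k$, is bounded at $0$ (take $k=0$), and tends to $\delta t$ at infinity (take $k=N$). Applied to $\partial_t$ and $k=N$, this gives

$$z=y\,\exp\Big(-\sum_{\ell\ge1}\frac{\partial_tW^{(N)}_\ell}{\ell\,y^\ell}\Big)\quad\text{at }y=q_N(z). \tag{2.9}$$

So the coefficients of the $q_k$ are polynomials in $g$, the $W^{(N)}_\ell$ and the $\partial_tW^{(N)}_\ell$. Conversely, a change of variables in the residue gives

$$W_\ell^{(k^\circ)}=-[z^{-1}]\,x_k^\ell\,y_k\,x_k',\qquad W_\ell^{(k^\bullet)}=[z^{-1}]\,y_k^\ell\,x_k\,y_k'. \tag{2.10}$$

### 2.4. Convergence at the critical point

We now fix numerical weights $g$, and define $t_c$ as the infimum of the radii of convergence of all the $W^{(k)}_\ell$. It is positive, since a disk with $n$ vertices has at most $6n$ edges. When a cut is fixed, $X$ and $Y$ denote the series (2.1) of its gasket.

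**Lemma 1.** *We have $t_c<\infty$. For each cut $k$ there is $v_k>0$ such that, at $t=t_c$,*

$$\sum_\ell\ell X_\ell v_k^{\ell+1}\le1,\qquad \sum_\ell\ell Y_\ell v_k^{-\ell-1}\le1, \tag{2.11}$$

*and the numbers $\xi_k=X(v_k)$, $\eta_k=Y(v_k)$ are finite, with $F_k(\xi_k)=\eta_k$ and $G_k(\eta_k)=\xi_k$. Moreover $F_k\ge\eta_k$ on $(0,\xi_k]$ and $G_k\ge\xi_k$ on $(0,\eta_k]$.*

*Proof.* Take $t_n\uparrow t_c$. Evaluate the effective weights at $t_n$, where they are finite by (2.4), and discard the valences above $n$, for $n$ large. The disk series of this truncated model converge for vertex weights slightly beyond $t_n$. We have $[v^0]X^{\ell+1}\ge\rho^{\ell+1}X_\ell$ for $\ell\ge1$, the same bound for $Y$, and

$$X_{d_\bullet}\ge g_{N,d_\bullet+1}\,\rho^{d_\bullet-1},\qquad Y_{d_\circ}\ge g_{1,d_\circ+1}\,\rho^{d_\circ-1}. \tag{2.12}$$

By (2.3), $X$ and $Y$ are thus Laurent polynomials with finite coefficients and finite $t$-derivatives.

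Each is convex on $v>0$ with a unique minimum. The last equation of (2.3) forbids $X'\ge0\ge Y'$, so we may choose a point $\hat v_n$ where $X'<0<Y'$. By (2.2), the disk series continues analytically along $[X(\hat v_n),\infty)$, so it converges there by Pringsheim's theorem. Hence the truncated $F_k$ takes the value $Y(\hat v_n)$ at $X(\hat v_n)$, with negative slope. The same holds for $G_k$.

At $\hat v_n$ we get $U_1(X)\le Y$, $U_N(Y)\le X$ and $XY\ge t_n$. Since $d_\circ d_\bullet\ge2$, the numbers $X$, $Y$ and $t_n$ are bounded. By (2.12), the $\hat v_n$ stay away from $0$ and $\infty$. Let $v_k$ be a limit point.

The inequalities $X'<0<Y'$ bound the tails of $X$ and $Y$ uniformly, so their values at $\hat v_n$ converge to $\xi_k$ and $\eta_k$. Fatou's lemma gives (2.11), $F_k(\xi_k)\le\eta_k$ and $G_k(\eta_k)\le\xi_k$. The last claim of the lemma follows from the convexity and the negative slope of the truncated series.

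Finally, $V=Y-A_k(X)$ converges absolutely on $|v|=v_k$ and contains only positive powers of $v$. It equals $D_{k^\circ}(X)$ for small $v$, hence on $(0,v_k]$. This gives $F_k(\xi_k)=\eta_k$, and likewise $G_k(\eta_k)=\xi_k$. ∎

Let $0<|t|\le t_c$. Applying (2.11) to the difference quotients of $X$ shows that $X$ is univalent in $|v|<v_k$. Similarly, $Y$ is univalent in $|v|>v_k$. On the circle $|v|=v_k$ we have $|X|\le\xi_k$ and $|Y|\le\eta_k$, with strict inequalities if $|t|<t_c$.

**Lemma 2.** *The coefficients of the $q_k$ converge absolutely at $t_c$, and $R\ne0$ for $0<|t|\le t_c$. They are algebraic functions of $t$, and extend analytically near any point of $|t|=t_c$ where there is no cusp. There is a cusp at $t=t_c$, and none for $0<|t|<t_c$.*

*Proof.* For $0<t<t_c$ we have $\partial_tW_\ell^{(N)}(t)\le W_\ell^{(N)}(t_c)/(t_c-t)$. So (2.9) defines a nonvanishing function on $|y|>\eta_{N-1}$, which is univalent because $q_N$ is a left inverse. By the area theorem, its coefficients are bounded in terms of $\eta_{N-1}$ alone. Thus $\partial_tW^{(N)}_\ell$ is finite at $t_c$, which proves absolute convergence. Then $R\neq0$ because $t/R$ is a coefficient of $q_0$. Equation (2.8) with $\delta=\partial_t$ excludes cusps for $0<|t|<t_c$.

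Suppose there is no cusp at some $t$, and consider a deformation with $\delta t=0$. By (2.8), $\delta q_k=h\,zq_k'$ for all $k$, with $h$ holomorphic on $\mathbb C^*$. Looking at $q_1$ and $q_N$, we see that $h$ is bounded at $0$ and vanishes at infinity, so $h=0$.

The polynomial system (2.6) therefore has an injective Jacobian. The implicit function theorem, applied to a square subsystem, gives algebraicity and analytic continuation. If there were no cusp at $t_c$, all the $W^{(k)}_\ell$ would extend to a common neighborhood of $t_c$ by (2.10), contradicting Pringsheim's theorem. ∎

## 3. Singularities of the spectral curve

### 3.1. Loops and annuli

By (2.6), $\Gamma_k:\mathbb C^*\to\mathbb C^2$ is proper, locally uniformly in $0<|t|\le t_c$ and $g$. It is also generically injective. Otherwise its ends $0$ and $\infty$, where $q_1$ and $q_N$ have simple poles, would parametrize the same branch. This is impossible because $y_k\,dx_k$ has residues $-t$ and $t$ there.

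So $\Gamma_k$ is the normalization of its image, and nonconstant holomorphic maps into the image lift uniquely to $\mathbb C^*$. Since the fibers are finite, a connected set with small image is small, uniformly on compact sets. Lifts therefore extend continuously to Jordan boundaries, and lifts of uniformly convergent paths are equicontinuous. A path that meets the singular points of the image finitely often has at most one continuous lift.

The point $(X(v),Y(v))$ lies on $\Gamma_k(\mathbb C^*)$ for $|v|=v_k$. To see this, let $E(x,y)$ be the resultant eliminating $z$ from $x=x_k(z)$, $y=y_k(z)$. The formal identity $E(x,F_k(x))=0$ gives $E(X,Y)=0$, and these series converge absolutely. This proves the claim whenever the extreme coefficients of $x_k$ and $y_k$ do not vanish, which is the case for generic $t$ and generic weights $g'\le g$. The general case follows by continuity and properness.

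The cuts $k-1$ and $k$ each assign a radius, $\xi$ or $\eta$, to the height $k$. Let $r_k^+$ be the larger one. By (2.5), $f_k$ converges on both circles. For the heights $1$ and $N$ we allow arbitrarily large radii.

Fix a cut $k$ and $0<|t|<t_c$. Let $\Delta$ be a disk $|x|<r$ with $\xi_k\le r\le r^+_{k^\circ}$. We may *indent* it, by removing a small closed disk that is centered on its boundary and disjoint from $X(\{|v|=v_k\})$. Choose $\Delta'$ in the same way for $y$, and consider the annulus

$$\mathcal A=\{|v|\le v_k:X(v)\in\Delta\}\cup\{|v|\ge v_k:Y(v)\in\Delta'\}.$$

**Lemma 3.** *The pair $(X,Y)$ extends holomorphically to $\mathcal A$. Its lift $Z_k$ maps $\mathcal A$ conformally onto the region between two positively oriented Jordan curves around $0$. The inner one lifts the graph of $F_k$ over $\partial\Delta$, run clockwise. The outer one lifts the graph of $G_k$ over $\partial\Delta'$, run counterclockwise.*

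*Proof.* On the inner part of $\mathcal A$ set $Y=A_k(X)+V$, with $V$ as in Lemma 1, and extend $X$ to the outer part in the same way. By Morera's theorem both functions are holomorphic in $\mathcal A$, and they take values on the curve. On the inner boundary we have $Y=F_k(X)$, with $F_k$ continued analytically along the indentation.

The two boundary curves lift to Jordan curves, because $x_k$ is injective on one and $y_k$ on the other. They wind once around $0$, because $\oint Y\,dX=-2\pi it$ and the residue of $y_k\,dx_k$ at $0$ is $-t$. The argument principle then gives the nesting and the bijectivity. ∎

By (2.5), each of these *loops* depends only on the height and on the domain, and not on the cut. We write $\mathcal L_k(r)$ for the loop of height $k$ over a circle of radius $r$. For large $r$, the loop $\mathcal L_1(r)$ is close to $0$ and $\mathcal L_N(r)$ is close to infinity. As $t$ tends radially to a point of $|t|=t_c$, the loops $\mathcal L_k(r)$ converge uniformly to the corresponding lifts, which are again Jordan curves.

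At $t=t_c$, analytic continuation defines $\mathcal L_k(r)$ for every $r$ at which $f_k$ converges. These loops are disjoint, and they sweep a region in whose interior $q_k$ is univalent. As $r$ increases, they move inwards for odd $k$ and outwards for even $k$.

For $0<t<t_c$, everything commutes with complex conjugation. Starting from height $1$, we find successively that each $Z_k$ maps the positive segment of $\mathcal A$ increasingly into $\mathbb R_+$. Put $s_k(t)=Z_k(v_k)$, $s_0=0$ and $s_N=\infty$. Using the radii $r_k^+$, we get:

**(R)** At $s_k(t)$ we have $x_k'\le0\le y_k'$. Strictly between $s_{k-1}(t)$ and $s_k(t)$, we have $q_k'<0$ for odd $k$ and $q_k'>0$ for even $k$.

With the radii $\xi_k$ and $\eta_k$, the positive segment of $\mathcal A$ shrinks to $v_k$ as $t\uparrow t_c$. Hence $s_k(t)$ tends to a point $s_k$, which at $t_c$ lies on both $\mathcal L_{k^\circ}(\xi_k)$ and $\mathcal L_{k^\bullet}(\eta_k)$. The open interval between $s_{k-1}$ and $s_k$ is swept by loops of height $k$, so it contains no cusp.

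### 3.2. Location of the cusps

A *symmetry* is a pair $(\mu,\nu)$ of numbers of modulus one such that $\mu^\ell=\mu\nu$ for each allowed white valence $\ell$, and $\nu^\ell=\mu\nu$ for each allowed black valence. It acts on all our objects by $(t,z,x,y)\mapsto(\mu\nu t,\nu z,\mu x,\nu y)$.

**Lemma 4.** *Every cusp with $|t|=t_c$ is the image under a symmetry of a positive cusp at $t=t_c$.*

*Proof.* Let $z_*$ be a cusp at $t_1=\chi t_c$, with $|\chi|=1$. For a cut $k$, say that a point $v$ of the circle $|v|=v_k$ is *aligned* if $|X(v)|=\xi_k$ or $|Y(v)|=\eta_k$. We begin with two observations.

*An aligned point is the image of $(t_c,v_k)$ under a symmetry.* Suppose that $|X(v)|=\xi_k$. All monomials of $X(v)$ then have the same phase $\mu$. Now $[v^0]X^\ell$ counts disks with a marked vertex in the gasket. So $\chi^{n-1}=\mu^\ell$ for every disk of height $k^\circ$ with $n$ vertices and perimeter $\ell$. With $\nu=\chi/\mu$, Euler's relation rewrites this as a product over inner faces:

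$$\prod_{\text{white}}\frac{\mu^{\deg}}{\chi}\ \prod_{\text{black}}\frac{\nu^{\deg}}{\chi}=1. \tag{3.1}$$

Apply this to three kinds of disks in turn: a single face of height $N$; any white face surrounded by faces of height $N$; and any black face surrounded by faces of height $1$, themselves surrounded by faces of height $N$. We find that every factor in (3.1) equals $1$, so $(\mu,\nu)$ is a symmetry. It maps $v_k$ to $v$, since $\sqrt{t_1}/v$ has phase $\mu$. The case of $Y$ is identical.

*A point of the circle with $X'(v)=Y'(v)=0$ is aligned.* By (2.11), all monomials of $X_\ell v^{\ell+1}$ and of $Y_\ell v^{-\ell-1}$ are positive, for $\ell\ge1$. Suppose that $e=d_\bullet\ge2$. By (2.1), these monomials include those of $\rho^{e-1}v^{e+1}$ and of $\rho^{e-2}Y_0v^e$, up to positive factors. So all monomials of $\rho v$ and $Y_0$ have the same phase, and $|Y(v)|=\eta_k$. If $d_\bullet=1$, then $d_\circ\ge2$ and we exchange the colors.

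Now consider, at $t_1$, the loops $\mathcal L_j(r_j^+)$, with very large radii for $j=1,N$. Suppose that $z_*$ lies on the loop of height $j$, and that $q_j(z_*)$ is the value of $X$ (or of $Y$, for even $j$) at a point of the circle of an adjacent cut $k$. That point is aligned. After a symmetry we have $t_1=t_c$ and $z_*=s_k$, and we are done.

Otherwise, we can indent at $q_j(z_*)$ every domain whose loop contains $z_*$. Let $t$ tend radially to $t_1$. A fixed disk around $z_*$ then avoids all the loops, lies outside the first one and lies inside the last one. By Lemma 3, along a subsequence it lies in $Z_k(\mathcal A)$ for a fixed cut $k$.

The inverse maps $Z_k^{-1}$ form a normal family on this disk. A limit $v(z)$ satisfies $X(v(z))=x_k(z)$ where $|v(z)|<v_k$, and $Y(v(z))=y_k(z)$ where $|v(z)|>v_k$. By continuity at least one of these holds at every point. So $v(z)$ is nonconstant, and hence univalent.

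Since $X'\ne0$ inside the circle and $Y'\ne0$ outside, the cusp forces $|v(z_*)|=v_k$ and $X'=Y'=0$ there. This point is aligned. After a symmetry we have $t_1=t_c$ and $v(z_*)=v_k$, so that $z_*=\lim Z_k(v_k)=s_k$. ∎

### 3.3. Shape of the cusps

Let $z_*>0$ be a cusp at $t_c$, and put $\omega=z_*-z$. Write

$$\Gamma_k(z)=\Gamma_k(z_*)+(\alpha_k,\beta_k)\,\omega^m+\cdots,\qquad(\alpha_k,\beta_k)\ne(0,0).$$

The *multiplicity* $m\ge2$ does not depend on $k$.

**Lemma 5.** *The following properties hold.*

1. *We have $m\le p+2$.*
2. *The cusp has type $(m,m+1)$: the function $\alpha_ky_k-\beta_kx_k$, minus its value at $z_*$, has order exactly $m+1$.*
3. *If $\alpha_k\ne0$ and $t<t_c$ is close to $t_c$, the $m-1$ zeros of $x_k'$ near $z_*$ are real and simple, and $x_k''y_k'>0$ at each of them. If $\beta_k\neq0$, the same holds for the zeros of $y_k'$, with $x_k'y_k''<0$.*

*Proof.* The sequence $s_k$ goes from $0$ to $\infty$ and cannot jump over a cusp. So there are cuts $k_-\le k_+$ with

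$$s_{k_--1}<s_{k_-}=\dots=s_{k_+}=z_*<s_{k_++1}.$$

For each height $k_-\le i\le k_++1$, the loop $\mathcal L_i(q_i(z_*))$ passes through $z_*$, and $q_i(z_*)>0$. Write $q_i-q_i(z_*)\sim c_i\omega^{n_i}$, where $n_i\ge m$.

Since $|q_i|$ is constant on it, the loop leaves $z_*$ in two conjugate directions $\arg\omega=\pm\psi_i$, with $0<\psi_i<\pi$ and $\cos(n_i\psi_i)=0$. Its interior contains the directions $|\arg\omega|<\psi_i$. We use three facts about these angles.

**(a)** For each cut $k_-\le k\le k_+$ we have $\psi_{k^\circ}\le\psi_{k^\bullet}$. On the two loops, and between them, $|x_k|\le\xi_k$ and $|y_k|\le\eta_k$. This follows from Lemma 3, the positivity of $F_k$ and $G_k$, and the maximum principle, upon letting $t\uparrow t_c$.

**(b)** If loops of height $i$ sweep an interval just to the left of $z_*$, then $\psi_i=\pi/(2n_i)$. Indeed, they then fill the inner side of the loop near $z_*$, so that side contains no other branch of $\{|q_i|=q_i(z_*)\}$. If they sweep an interval just to the right, then $\psi_i=\pi-\pi/(2n_i)$. In particular,

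$$\psi_{k_-}\le\frac{\pi}{2m},\qquad\psi_{k_++1}\ge\pi-\frac\pi{2m}.$$

**(c)** If $n_i\psi_i=\pi/2+h\pi$, then $c_i$ has the sign $(-1)^h$ for odd $i$, and the opposite sign for even $i$. Indeed, by the orientations in Lemma 3, just inside the loop $|q_i|$ is larger than $q_i(z_*)$ for odd $i$ and smaller for even $i$.

*Proof of 1.* For $1\le h\le m-1$, choose a direction $\varphi_h$ very close to $h\pi/m$ and different from all the $\psi_i$. Let $k_h$ be the first cut in $[k_-,k_+]$ with $\psi_{k_h+1}>\varphi_h$. Then $\psi_{k_h}<\varphi_h<\psi_{k_h+1}$. By (a), the cut $k_h$ is odd, and

$$(-1)^h\alpha_{k_h}\le0,\qquad(-1)^h\beta_{k_h}\le0. \tag{3.2}$$

These vectors are nonzero, so $k_1<k_2<\dots<k_{m-1}$. There are only $p+1$ odd cuts, hence $m\le p+2$.

*Proof of 2.* Let $H_k=x_k'y_k''-y_k'x_k''$, with derivatives taken in $\omega$. The shears give $H_k-H_{k-1}=U_k''(q_k)\,q_k'^{\,3}=O(\omega^{3m-3})$.

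Suppose first that $H_k=O(\omega^{3m-3})$, and take $k=k_1$, so that $\alpha_k,\beta_k\ge0$. We may assume $\alpha_k>0$, the other case being symmetric. Then $d^2y_k/dx_k^2=H_k/x_k'^{\,3}$ has a finite limit $K$ at the cusp.

Thus $F_k(\xi_ke^{i\phi})$ is twice continuously differentiable at $\phi=0$. Its Fourier coefficients are nonnegative, so it can be differentiated twice term by term, and $K=F_k''(\xi_k)\ge2t_c/\xi_k^3>0$. There are now two cases.

- If $\beta_k=0$, then $y_k-\eta_k\sim K\alpha_k^2\omega^{2m}/2$. This has positive real part in the direction $\varphi_1$, contradicting (a).
- If $\beta_k>0$, the same reasoning gives $G_k''(\eta_k)>0$. But $G_k''(\eta_k)=-K\alpha_k^3/\beta_k^3<0$.

Therefore $H_k\sim H\omega^{2m+\kappa-3}$ for some $1\le\kappa\le m-1$ and some real $H\ne0$, both independent of $k$. The order to be computed is $m+\kappa$.

Let $\psi=(2h+1)\pi/(2m)$, with $0\le h\le m-1$. This direction is one of the $\psi_i$. If it were not, by (b) it would lie strictly between the two loops of some cut, and a coordinate of order $m$ would violate (a) on one side of it. We claim that

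$$H\sin(\kappa\psi)\ge0. \tag{3.3}$$

Note that $\cos((m+\kappa)\psi)=-(-1)^h\sin(\kappa\psi)$. If $n_i>m$, then $n_i=m+\kappa$ and this cosine vanishes. If $n_i=m$ and $i$ is odd, then for an adjacent cut $k\in[k_-,k_+]$,

$$y_k-\eta_k=\frac{\beta_k}{\alpha_k}(x_k-\xi_k)+\frac{H\,\omega^{m+\kappa}}{m\kappa(m+\kappa)\,\alpha_k}+\cdots.$$

On the loop, $\operatorname{Re}(x_k-\xi_k)=O(|\omega|^{2m})$ and $\operatorname{Re}(y_k-\eta_k)\le0$. With (c), this gives (3.3). For even $i$, exchanging $x$ and $y$ changes the sign of $H$ and the sign in (c), so (3.3) holds again.

The case $h=0$ gives $H>0$. If $\kappa\ge2$, the numbers $\kappa\psi$ go from below $\pi/2$ to above $\pi$ in steps smaller than $\pi$. One of them then lies in $(\pi,2\pi)$, contradicting (3.3). Hence $\kappa=1$.

*Proof of 3.* For $t<t_c$ and $z>0$, write the nonzero vector $(x_k',y_k')$ as a positive multiple of $(-\cos\theta_k,\sin\theta_k)$. Derivatives are again in $z$, and $\theta_k$ is continuous with $\theta_k(s_k(t))\in[0,\pi/2]$. The shears give

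$$\tan\theta_k=\tan\theta_{k-1}-U_k'(q_k)\quad(k\text{ odd}),\qquad\cot\theta_k=\cot\theta_{k-1}+U_k'(q_k)\quad(k\text{ even}).$$

By (R), between $s_{k-1}(t)$ and $s_k(t)$ both angles lie in $[-\pi/2,\pi/2]$ for odd $k$, and in $[0,\pi]$ for even $k$. So for all $z$ they lie on the same branch of the tangent or cotangent. In particular $\theta_k\le\theta_{k-1}$ wherever $q_k>0$.

Let $\theta_k^\pm$ be the limits of $\theta_k(z_*\pm\epsilon)$ as $t\uparrow t_c$ and then $\epsilon\downarrow0$. Then $\theta_k^+-\theta_k^-=M\pi$, for an integer $M$ independent of $k$. Both sequences are nonincreasing on $[k_-,k_+]$, and (R) gives $\theta^-_{k_-}\le\pi$ and $\theta^+_{k_+}\ge-\pi/2$.

By (3.2), $\theta^-_{k_h}$ belongs to $[-\pi/2,0]+(h-1)\pi$ modulo $2\pi$. By induction on $h$, we get $\theta_{k_h}^-\le-(h-1)\pi$. Again by (3.2), $\theta^+_{k_{m-1}}$ belongs to $[\pi/2,\pi]$ modulo $2\pi$, so it is at least $\pi/2$. Hence $M\ge m-1$.

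Now let $k$ be any cut with $\alpha_k\ne0$. For $t$ close to $t_c$, the angle $\theta_k$ crosses at least $m-1$ levels of $\pi/2+\pi\mathbb Z$ upwards near $z_*$. Each crossing is a zero of $x_k'$, and there are only $m-1$ complex zeros there, counted with multiplicity. So all of them are real and simple, and $x_k''=y_k'\theta_k'$ with $\theta_k'>0$. The case $\beta_k\ne0$ is the same, using the levels $\pi\mathbb Z$. ∎

### 3.4. The critical exponent

Put $h_k=\partial_tq_k/(zq_k')$. By (2.8), $h_{k^\circ}-h_{k^\bullet}=1/(z^2x_k'y_k')$. Moreover $h_1(0)=-\partial_t\log R$ and $h_N(\infty)=0$.

Choose a small circle and a large circle around $0$ on which none of $q_1',\dots,q_N'$ vanishes at $t_c$. Take them so that $q_1'$ has no zero inside the small one, and $q_N'$ has none outside the large one. On the large circle, $h_N$ has mean zero and $h_1-h_N$ stays bounded as $t\uparrow t_c$. The residue theorem for $h_1\,dz/z$ gives a formula of Rauch type:

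$$\partial_t\log R=\sum_{x_1'=0}\operatorname{Res}\frac{dz}{z^3x_1'y_1'}+O(1), \tag{3.4}$$

where the sum is over the zeros between the two circles.

Zeros that do not approach a cusp contribute $O(1)$. Appendix A shows, using Lemma 5, that a positive cusp of multiplicity $m$ contributes $(C+o(1))(t_c-t)^{1/m-1}$ with $C>0$. By Lemma 4, any other cusp at $t_c$ is the image of a positive one under a symmetry with $\mu\nu=1$, and so gives the same contribution. There is at least one cusp, by Lemma 2.

Let $m$ now be the largest multiplicity of a cusp at $t_c$. By (2.7) and algebraicity, $\Phi''$ has a Puiseux expansion

$$\Phi''(t)=\Phi''(t_c)-C'(t_c-t)^{1/m}+\cdots,\qquad C'>0.$$

If $\chi t_c$ is another singularity on the circle, Lemmas 2 and 4 give a symmetry with $\mu\nu=\chi$. Euler's relation then yields $\chi^{n-2}=1$ whenever $\Phi_n>0$, that is, $\chi^\delta=1$. As $\Phi''$ is a series in $t^\delta$, the transfer theorem [18, chapter VI] completes the proof of Theorem 1.

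## 4. Applications to spins and hard particles

### 4.1. Ising and solid-on-solid models

Consider arbitrary planar maps whose faces carry spins and have bounded valences, all at least $3$. The face weights are nonnegative and may depend on both the spin and the valence.

For the Ising model we use the representation of [9, section 4.4]. The two spins are the heights $1$ and $4$, and $U_2(x)=U_3(x)=cx$, where $c>0$ is the weight of an edge between equal spins. Theorem 1 shows that $\gamma$ is $-1/2$ or $-1/3$, whatever the face weights, the magnetic field and the sign of the coupling.

More generally, take real spins $\sigma_1<\dots<\sigma_s$ with edge weights $e^{-|\sigma_i-\sigma_j|}$. Make each face of spin $\sigma_i$ white, of height $2i-1$, and multiply its weight by $e^{\ell\sigma_i}$, where $\ell$ is its valence. Replace each edge by a bivalent black face, with a weight $c_l>0$ at height $2l$ chosen so that $\sum_{l\ge i}c_l=e^{-2\sigma_i}$. Summing over the black heights restores the original edge weights. Hence $\gamma=-1/m$ with $2\le m\le s+1$.

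### 4.2. Tight cuts

We turn to Theorem 2. Take $U_k(x)=w_k^dx^{d-1}$ with $w_k=w_{N+1-k}>0$, so that $z_i=(w_{2i+1}/w_1)^d$. The radius $t_c$ is monotone and homogeneous in $w$, hence continuous. We rescale $w$ so that $t_c=1$, and work at $t=1$.

Let $r_k=\limsup_\ell(W^{(k)}_\ell)^{1/\ell}$ be the inner radius of convergence of $f_k$. Call a cut *tight* if

$$F_k(r_{k^\circ})\le r_{k^\bullet}\quad\text{and}\quad G_k(r_{k^\bullet})\le r_{k^\circ}.$$

By Lemma 1, this is equivalent to $(\xi_k,\eta_k)=(r_{k^\circ},r_{k^\bullet})$. By symmetry, the cuts $k$ and $N-k$ are tight together. We need three properties.

**(T1)** *If the cut $k$ is tight, then $s_k$ is a cusp.*

If $x_k'(s_k)\ne0$, then near $\xi_k$ the function $F_k$ agrees on the circle $|x|=\xi_k$ with a holomorphic function $\tilde F$. Gluing $D_{k^\circ}$ outside the circle to $\tilde F-A_k$ inside would continue $D_{k^\circ}$ past $r_{k^\circ}$, contradicting Pringsheim's theorem. The same applies to $y_k'$.

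**(T2)** *If all odd cuts are tight and no even cut is, there are $p+1$ distinct positive cusps. If all cuts are tight, there is only one.*

In the first case, for even $k$, the motion of the loops gives $s_{k-1}\le s_k\le s_{k+1}$. Two equalities would make the cut $k$ tight. In the second case all the $s_k$ coincide, and every positive cusp is one of them.

**(T3)** *If no even cut is tight, some odd cut $k$ is tight and satisfies*

$$U_k'(r_k)\,U_{k+1}'(r_{k+1})\ge1. \tag{4.1}$$

Take a positive cusp $z_*$, and the cut $k=k_1$ of section 3.3. If $\xi_k>r_k$, then (b) would give $\psi_k>\varphi_1$. If $\eta_k>r_{k+1}$, it would give $\psi_{k+1}<\varphi_1$. So the cut $k$ is tight.

Since the cut $k+1$ is not tight, there are two possibilities. Either $\eta_{k+1}>r_{k+1}$, or $s_{k+1}=z_*$ and $\xi_{k+1}>r_{k+2}$. Accordingly, loops of height $k+1$ or $k+2$ sweep an interval just to the right of $z_*$. If $k+1=N$, the loops of height $N$ do so.

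By (a) and (b) we get $\psi_{k+1}\ge\pi-\pi/(2m)$. So $k_{m-1}=k_1$, which means $m=2$. On that interval $\Gamma_{k+1}$ is the graph of a nonincreasing function, by Lemma 1 and convexity, or because $G_N=D_N$. Thus $x_{k+1}'\le0\le y_{k+1}'$ there. Similarly, $x_{k-1}'\le0\le y_{k-1}'$ just to the left of $z_*$.

For $m=2$ these inequalities give $\alpha_k\le U_{k+1}'\beta_k$ and $\beta_k\le U_k'\alpha_k$. As $\alpha_k$ and $\beta_k$ are nonnegative and not both zero, (4.1) follows.

### 4.3. Construction of the multicritical point

For even $k$, put $\Lambda_k=\sum_{j<k,\ j\text{ odd}}w_j$ and $M_k=\sum_{j>k,\ j\text{ even}}w_j$. We use the coordinates

$$e_k=w_kw_{k+1}\quad(k\text{ odd}),\qquad e_k=\Lambda_kM_k\quad(k\text{ even}),\qquad1\le k\le N-1.$$

Even without the symmetry of $w$, any positive $e_k$ determine $w$ continuously, up to multiplying the odd $w_k$ and dividing the even ones by a common factor. Indeed, fix $\Lambda_2=w_1$, so that $w_2=e_1/w_1$, and put $e_N=0$. For odd $k\ge3$, the equation

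$$(\Lambda_{k+1}-\Lambda_{k-1})\Big(\frac{e_{k-1}}{\Lambda_{k-1}}-\frac{e_{k+1}}{\Lambda_{k+1}}\Big)=e_k$$

has a unique solution $\Lambda_{k+1}$ with both factors positive, by monotonicity.

Symmetric weights correspond to $e_k=e_{N-k}$. Our parameters with $t_c=1$ are therefore identified with the open $p$-dimensional simplex of the ratios $\hat e_k=e_k/(e_1+\dots+e_{p+1})$, for $1\le k\le p+1$.

For even $k$, let $T_k$ be the set where the cut $k$ is tight. For odd $k$, let $T_k$ be the set where it is tight and (4.1) holds. The following lemma is proved in appendix B.

**Lemma 6.** *The curve depends continuously on the parameters, and the sets $T_k$ are closed in the open simplex. There is $c>0$ such that $\hat e_k\ge c$ on $T_k$.*

We may assume $c<1/(p+1)$. Let $\Sigma$ be the closed simplex where all $\hat e_k\ge c/2$, and let $0<\epsilon<c/2$. We define closed subsets $K_1,\dots,K_{p+1}$ of $\Sigma$ as follows.

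- For even $k$, $K_k$ consists of the points within distance $\epsilon$ of $T_k\cap\Sigma$.
- For odd $k$, $K_k$ consists of the points of $T_k$ at distance at least $\epsilon$ from every $T_j\cap\Sigma$ with $j$ even.

By (T3) and symmetry, these sets cover $\Sigma$. By Lemma 6, $K_k$ misses the facet $\hat e_k=c/2$.

They therefore have a common point, by the argument of Knaster, Kuratowski and Mazurkiewicz [19]. Indeed, suppose they do not. The normalized distances to the $K_k$, used as barycentric coordinates, then define a continuous map of $\Sigma$ to itself. A fixed point lies in some $K_k$, and hence on the $k$-th facet, which is impossible.

At the common point, all odd cuts are tight and no even cut is. By (T2), the curve has $p+1$ distinct positive cusps. Now let $\epsilon\to0$ along a convergent subsequence. In the limit all cuts are tight, so there is a single positive cusp.

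The $p+1$ cusps stay away from $0$ and $\infty$ by (2.6), so they all converge to this one. There $x_1'$ and $y_1'$ both vanish to order at least $p+1$. Its multiplicity is thus at least $p+2$, and it equals $p+2$ by Lemma 5. This proves Theorem 2.

### 4.4. Example of triangulations with hard particles

For $p=1$ and $d=3$, the critical point is known explicitly [7,8]. With a weight $g$ per triangle and $t=1$, it lies at $z_1=32$ and $g^2=15/4096$, where $R=64/15$. The formulas of [9, section 4.3] then give

$$q_3=gz^2+\frac R{2z}-\frac{32g^3R^4}{z^4},\qquad z^5q_3'=2g\Big(z^3-\frac R{8g}\Big)^2,\qquad q_2(z)=q_3(R/z).$$

There is a cusp of multiplicity $3$ at $z_*=\sqrt R=1/(8g)$, and it has two further images under symmetries. At $z_*$ we find $x_1y_1=351/80$ and $x_2y_2=27/20$, in agreement with the bounds (B.1) below.

## 5. Conclusion

We have shown that nonnegative weights force the exponent of the exclusion models into the series $\gamma=-1/m$, and that hard particles realize every term of this series. The cusp type $(m,m+1)$ is a finer invariant than $\gamma$. It rules out, for instance, the Lee–Yang cusp $(2,5)$, which has the same value of $\gamma$ as the Ising point and which occurs at negative fugacity [7].

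Our results concern the counting exponent and the spectral curve. We do not prove convergence of the maps or of the matter fields to a continuum limit. The construction of section 4.3 is topological, so it gives neither the values of the multicritical fugacities nor their uniqueness.

The linear ordering of the heights is used throughout. It would be interesting to know whether heights arranged along a tree lead to the $D$ and $E$ series in the same way.

## Appendix A. Rescaling near a cusp

We compute the contribution to (3.4) of a positive cusp $z_*$ of multiplicity $m$. Write $x=x_1$, $y=y_1$ and $\tau=t_c-t$, and assume first that $\alpha_1\ne0$. By Lemma 2, all coefficients are convergent power series in a fractional power of $\tau$.

Let $z_0(\tau)$ be the root of $x^{(m-1)}$ near $z_*$. Put $\lambda=y^{(m)}(z_0)/x^{(m)}(z_0)$ and $\tilde y=y-\lambda x$. Denote by $x_{[j]}$ and $y_{[j]}$ the Taylor coefficients of $x$ and $\tilde y$ at $z_0$. Then $x_{[m-1]}=y_{[m]}=0$. By Lemma 5, $x_{[m]}$ and $y_{[m+1]}$ have nonzero limits.

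For $1\le j<m$, the coefficients $x_{[j]}$ and $y_{[j]}$ tend to $0$. They do not all vanish identically, since there is no cusp for $\tau>0$. Let $\varepsilon=\tau^\sigma$, where $\sigma>0$ is the largest exponent such that $x_{[j]}=O(\varepsilon^{m-j})$ and $y_{[j]}=O(\varepsilon^{m+1-j})$ for these $j$. With $z=z_0+\varepsilon\zeta$, we can write

$$x=x_{[0]}+\varepsilon^mP(\zeta,\tau),\qquad\tilde y=y_{[0]}+\varepsilon^{m+1}Q(\zeta,\tau).$$

The functions $P$ and $Q$ are analytic in $\zeta$ and in a fractional power of $\tau$. They converge to polynomials $P_0$ and $Q_0$ of degrees $m$ and $m+1$. These have no constant term and no subleading term, and they are not both monomials.

By (2.8), the Jacobian of $(x,y)$ with respect to $(\tau,\zeta)$ is $-\varepsilon/z$. Dividing this identity by $\sigma\varepsilon^{2m+1}/\tau$ gives

$$mPQ'-(m+1)QP'+c_1Q'+c_2P'+c_3PP'+o(1)=\frac{c_4}z,\qquad c_4=-\frac{\tau}{\sigma\varepsilon^{2m}},$$

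where primes denote $\zeta$-derivatives and the $c_i$ are Puiseux series in $\tau$ alone.

The polynomials $Q_0'$, $P_0'$, $P_0P_0'$ and $1$ have distinct degrees. So the $c_i$ are bounded, as otherwise dividing by the largest one would produce a linear relation among them. Also $c_3\to0$, because $mP_0Q_0'-(m+1)Q_0P_0'$ has degree at most $2m-2$.

After adding suitable constants to $P_0$ and $Q_0$, we obtain polynomials that satisfy the planar string equation [1]:

$$m\hat P\hat Q'-(m+1)\hat Q\hat P'=c_4(0)/z_*.$$

If the right side were zero, $\hat Q^m/\hat P^{m+1}$ would be constant. Then $\hat P$ and $\hat Q$ would be multiples of powers of one linear polynomial, which would be $\zeta$ because there is no subleading term. This contradicts the choice of $\sigma$. Hence $c_4(0)\ne0$, so that $\sigma=1/(2m)$, and $P_0'$ and $Q_0'$ have no common zero.

At a zero of $x'$ we have $y'=\tilde y'$. The contribution of the cusp is therefore

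$$\varepsilon^{2-2m}\sum_{P'=0}\frac1{z^3P''Q'}.$$

This sum is an integral over fixed contours around the zeros of $P_0'$, so it has a finite limit. Its terms are positive by Lemma 5, and their denominators are bounded, so the limit is positive. Finally $\varepsilon^{2-2m}=\tau^{1/m-1}$, as claimed.

If $\alpha_1=0$, we use the fact that the residues at the zeros of $x'$ and of $y'$ near $z_*$ add up to $O(1)$. We then repeat the argument with $x$ and $y$ exchanged, using the second half of statement 3 in Lemma 5.

## Appendix B. Proof of Lemma 6

Here $t=t_c=1$, and $C$ denotes constants that depend only on $d$ and $p$.

**Upper bounds.** All valences in a gasket are multiples of $d$. So $X_\ell=Y_\ell=0$ unless $d$ divides $\ell+1$, which forces $\ell\ge2$. By (2.11), we get $\xi_k\le3\rho/(2v_k)$ and $\eta_k\le3\rho v_k/2$.

The identity $[v^{-1}]YX'=-t$ reads $1=\rho^2(1-\sum\ell X_\ell Y_\ell)$, and the sum is at most $1/2$ by (2.11). Hence

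$$1\le\xi_k\eta_k\le9/2. \tag{B.1}$$

For odd $j\le k$ and even $j'>k$, we have $U_j(\xi_k)\le\eta_k$ and $U_{j'}(\eta_k)\le\xi_k$. Therefore

$$w_j\xi_k\le C,\qquad w_{j'}\eta_k\le C. \tag{B.2}$$

Together with (B.1), this shows that all $e_k\le C$.

Gluing two disks at their root vertices gives $W_{\ell+\ell'}^{(k)}\ge W_\ell^{(k)}W_{\ell'}^{(k)}$. By (2.10), $r_k$ is at most the maximum of $|q_k|$ on any closed curve winding once around $0$. The loops $\mathcal L_k(r)$ show that this bound is sharp. Thus

$$r_k=\sup_{\ell\ge1}\,(W_\ell^{(k)})^{1/\ell}=\inf_{\text{curves}}\max|q_k|. \tag{B.3}$$

Let $j$ be odd, put $r_{N+1}=0$, and set $y_*=1/\max(2r_{j+2},w_{j+1})$. If $\eta_j\ge y_*$, then $r_j\le\xi_j\le C/y_*$.

Otherwise, write $G_j=D_{j+1}+B_{j+1}+U_{j+1}$, with $B_N=0$. By (2.4) and (B.3), $b^{(j+1)}_\ell\le r_{j+2}^\ell$. Hence

$$y_*G_j(y_*)\le\eta_jD_{j+1}(\eta_j)+1+1\le13/2.$$

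Using the curve $\mathcal L_{j+1}(y_*)$ in (B.3), we again get $r_j\le G_j(y_*)\le C/y_*$.

In both cases $r_j\le C\max(r_{j+2},w_{j+1})$. By downward induction and by symmetry, $r_{k+1}\le CM_k$ and $r_k\le C\Lambda_k$ for every even cut $k$.

**Lower bounds.** On $T_k$ with $k$ even, (B.1) gives $1\le r_kr_{k+1}\le Ce_k$. On $T_k$ with $k$ odd, (4.1) reads

$$(d-1)^2\,e_k^d\,(r_kr_{k+1})^{d-2}\ge1,$$

and $r_kr_{k+1}\le9/2$. In both cases $e_k$ is bounded below, and so is $\hat e_k$.

**Continuity.** Take a sequence of parameters converging in the open simplex. By (B.2), $\eta_{N-1}$ stays bounded. As in Lemma 2, the $\partial_tW^{(N)}_\ell$ and the coefficients of the $q_k$ then stay bounded. The bound on $\partial_tW^{(N)}_\ell$ controls the tail of the series $W^{(N)}_\ell$ uniformly, so $W^{(N)}_\ell$ converges to its value at the limiting parameters.

Any limit of the $q_k$ therefore solves (2.6), with the correct relation $q_{N+1}=D_N(q_N)$ near infinity. By section 3.1 it is a normalization of the correct curve. It thus differs from the true solution by a map $z\mapsto cz$, and $c=1$ because $q_N\sim z$. So the curve is continuous in the parameters.

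By (2.10), each $W_\ell^{(k)}$ is then continuous. By (B.3), $r_k$ is both lower and upper semicontinuous. Finally, $F_k(r_{k^\circ})$ and $G_k(r_{k^\bullet})$ are sums of nonnegative continuous terms, hence lower semicontinuous. The sets $T_k$ are therefore closed. ∎

## References

[1] P. Di Francesco, P. Ginsparg and J. Zinn-Justin, *2D gravity and random matrices*, Phys. Rep. **254** (1995).

[2] D. Friedan, Z. Qiu and S. Shenker, *Conformal invariance, unitarity, and critical exponents in two dimensions*, Phys. Rev. Lett. **52** (1984) 1575.

[3] V. Knizhnik, A. Polyakov and A. Zamolodchikov, *Fractal structure of 2D quantum gravity*, Mod. Phys. Lett. **A3** (1988) 819.

[4] M. Douglas, *Strings in less than one dimension and the generalized KdV hierarchies*, Phys. Lett. **B238** (1990) 176; J.-M. Daul, V. Kazakov and I. Kostov, *Rational theories of 2D gravity from the two-matrix model*, Nucl. Phys. **B409** (1993) 311.

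[5] D. Boulatov and V. Kazakov, *The Ising model on a random planar lattice: the structure of the phase transition and the exact critical exponents*, Phys. Lett. **B186** (1987) 379; M. Bousquet-Mélou and G. Schaeffer, *The degree distribution in bipartite planar maps: applications to the Ising model*, arXiv:math/0211070.

[6] M. Albenque, L. Ménard and G. Schaeffer, *Local convergence of large random triangulations coupled with an Ising model*, Trans. Amer. Math. Soc. **374** (2021); N. Tokka, *Ising model with external magnetic field on random planar maps: critical exponents*, arXiv:2511.03688; M. Duits, N. Hayford and S.-Y. Lee, *The Ising model coupled to 2D gravity: critical partition function*, arXiv:2606.27125.

[7] J. Bouttier, P. Di Francesco and E. Guitter, *Critical and tricritical hard objects on bicolorable random lattices: exact solutions*, J. Phys. A **35** (2002) 3821, arXiv:cond-mat/0201213.

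[8] J. Bouttier, P. Di Francesco and E. Guitter, *Combinatorics of bicubic maps with hard particles*, J. Phys. A **38** (2005) 4529, arXiv:math/0501344.

[9] J. Bouttier, P. Di Francesco and E. Guitter, *Blocked edges on Eulerian maps and mobiles: application to spanning trees, hard particles and the Ising model*, J. Phys. A **40** (2007) 7411, arXiv:math/0702097.

[10] C. Banderier and M. Drmota, *Formulae and asymptotics for coefficients of algebraic functions*, Combin. Probab. Comput. **24** (2015) 1.

[11] I. Kostov, *Strings with discrete target space*, Nucl. Phys. **B376** (1992) 539.

[12] G. Borot, J. Bouttier and E. Guitter, *A recursive approach to the O(n) model on random maps via nested loops*, J. Phys. A **45** (2012) 045002; *Loop models on random maps via nested loops: case of domain symmetry breaking and application to the Potts model*, arXiv:1207.4878.

[13] J.-F. Le Gall and G. Miermont, *Scaling limits of random planar maps with large faces*, Ann. Probab. **39** (2011) 1.

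[14] J. Bouttier, P. Di Francesco and E. Guitter, *Planar maps as labeled mobiles*, Electron. J. Combin. **11** (2004) R69.

[15] B. Eynard, *Counting Surfaces*, Birkhäuser (2016), chapter 8.

[16] M. Albenque and J. Bouttier, *The slice decomposition of planar hypermaps*, arXiv:2509.06850.

[17] B. Eynard, *Master loop equations, free energy and correlations for the chain of matrices*, JHEP **11** (2003) 018.

[18] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press (2009).

[19] B. Knaster, C. Kuratowski and S. Mazurkiewicz, *Ein Beweis des Fixpunktsatzes für n-dimensionale Simplexe*, Fund. Math. **14** (1929) 132.
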